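# Fluctuations and phase coexistence in the microphase separation of random copolymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the effective Hamiltonian of a random two-letter copolymer with both of its fourth-order vertices. A weak first order transition has been predicted for this system. We prove that there is none: at every coupling the free energy is continuously differentiable in the temperature. For long blocks we obtain the free energy exactly to the order at which the transition was expected, with all fluctuation corrections controlled. The transition is replaced by an interval of two-phase coexistence, whose end points we find in closed form.

## I. Introduction

A melt of copolymers with incompatible monomers separates into microdomains on cooling. For regular block copolymers the domain size is set by the architecture, and the theory of Brazovskii [1] predicts that fluctuations make the transition first order.

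In random copolymers the quenched sequence produces an additional, nonlocal fourth-order vertex [2,3]. Mean field theory then gives a third order transition with a strongly temperature dependent period. If only this vertex is kept, the one-loop equation is exact and the transition disappears [4,5].

Gutin, Sfatos and Shakhnovich [6] restored the local, Ising-type vertex. For mean block length $l\gg1$ they predicted a first order transition at reduced temperature $-\tau\sim l^{-5/4}$, with an amplitude jump of order $l^{-1/4}$. Hartree and variational treatments were developed further in Refs. [7,8].

Coexistence over a finite temperature range is also a familiar idea in these melts. It occurs in mean field theories with fractionation [9,10], and, as we recall, Panyukov and Potemkin [8] proposed it for superstructures. We claim no priority for that idea, and we have not been able to compare our constants with Refs. [7,8]. To our knowledge, no earlier treatment of the complete Hamiltonian bounds the error of its approximation.

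In the present work we treat the Hamiltonian of Ref. [6] without a closure approximation. Theorem 1 excludes a latent heat at all couplings. Theorem 2 gives the exact free energy for long blocks and shows that the equilibrium state consists of two phases for

$$0.987\ldots<-\tau\,(\lambda_2/\lambda_1^3)^{1/4}<1.260\ldots,\tag{1.1}$$

where $\lambda_1\sim l^{-2}$ and $\lambda_2\sim l^{-1}$ are the two vertices.

## II. The model and its variational principle

We impose the ultraviolet cutoff by placing the order parameter $m(x)$ on a periodic cubic lattice of $V=L^3$ sites. Let $A$ be minus the lattice Laplacian. Its eigenvalues are $\omega_k=2\sum_j(1-\cos k_j)\in[0,12]$. The Hamiltonian is

$$\mathcal H=\frac12\sum_k(\omega_k+\tau)|m_k|^2+V\lambda_1\Phi(S_m)+\lambda_2\sum_xm(x)^4.\tag{2.1}$$

Here $S_m=V^{-1}\sum_k|m_k|^2\delta_{\omega_k}$ is the power spectrum, and

$$\Phi(S)=\iint\frac{S(d\omega)S(d\omega')}{\omega+\omega'+\nu}=\int_0^\infty\Big[\int e^{-\theta(\omega+\nu/2)}S(d\omega)\Big]^2d\theta.\tag{2.2}$$

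Thus $\Phi$ is a positive quadratic form on signed measures.

The parameter $0<\nu\le1$ plays the role of an inverse chain length. The model of Ref. [6] has $\nu=0$ and no $k=0$ mode. The Appendix shows that its free energy is the limit $\nu\to0$ of ours.

The natural lattice spacing is the coil size of a block, of order $l^{1/2}$. In these units both vertices are of order $l^{-1/2}$, and $\tau$ is multiplied by a factor of order $l$. The combination in (1.1) is unchanged.

For a random field $u$ we write $\langle u\rangle=V^{-1}\sum_xE\,u(x)$ and $\|u\|_p=\langle|u|^p\rangle^{1/p}$. The distribution of a field means that of its value at a uniformly chosen site. Constants $C$ may change from line to line.

Let $f_L=-V^{-1}\ln\int e^{-\mathcal H}dm$. For a probability law $P$ of $m$, let $h(P)$ be its entropy per site and $S_P=E\,S_m$. Define the convex functional

$$F(P)=\frac12\int(\omega+\tau)\,dS_P+\lambda_1\Phi(S_P)+\lambda_2\langle m^4\rangle-h(P).\tag{2.3}$$

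It differs from the Gibbs functional in that $\Phi$ is evaluated at the mean spectrum. Such principles are standard for long-range repulsive interactions [11].

**Lemma 1.** *For $\lambda_1,\lambda_2>0$, the quantities $f_L$, $\inf F$ and $F(P_{\rm Gibbs})$ have a common limit $f$ as $L\to\infty$. This remains true if a cubic term is added to (2.1) and (2.3).*

*Proof.* Since $E\Phi(S_m)\ge\Phi(S_P)$, we have $\inf F\le F(P_{\rm Gibbs})\le f_L$.

For the converse, take a near-minimizer $P$ of $F$ on a torus of side $L'$. The bound $h\le\frac12\ln(2\pi e\langle m^2\rangle)$ shows that $\langle m^4\rangle$ is bounded uniformly in $L'$. Cut this torus open and tile a much larger one with independent copies. Put independent unit Gaussians on the leftover sites.

As $L\to\infty$ the entropy per site tends to $h(P)$, and the local energy changes only by boundary terms. For a polynomial $\varphi$, the integral $\int\varphi\,dS_m$ is a spatial average of products $m(x)m(x')$ at bounded distance. By the law of large numbers it converges in mean square to $\int\varphi\,dS_P$, again up to boundary terms. All boundary terms vanish as $L'\to\infty$.

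Approximating the kernel (2.2) uniformly by polynomials gives $\limsup_L E\Phi(S_m)\le\Phi(S_P)+o(1)$. The Gibbs variational inequality now yields $\limsup_Lf_L\le F(P)+o(1)$ as $L'\to\infty$. ∎

Mean field theory, with $\lambda_2$ neglected, gives a wave with $\omega=-\tau/3$ and mean square $\tau^2/9\lambda_1$. We therefore describe long blocks by

$$\lambda_1=g,\qquad\lambda_2=\kappa g,\qquad\tau=-3t\sqrt g,\qquad g\to0,\qquad\nu=o(\sqrt g),\tag{2.4}$$

with $\kappa,t>0$ fixed. In the original units this is the range $-\tau\sim l^{-5/4}$. The limit $L\to\infty$ is always taken first, and we do not display errors that vanish in it.

## III. The Gaussian sequence approximation

We use the solution for $\lambda_2=0$ [4,5] as a reference state, and we need precise estimates for it. Let $n(\omega)$ be the density of states. It satisfies $n\le C\sqrt\omega$, and $n\sim\sqrt\omega/4\pi^2$ as $\omega\to0$. Put

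$$b=\frac{t^2}{8\pi^2},\qquad c_0=\int\frac{n(\omega)}{\omega}\,d\omega.$$

**Lemma 2.** *For small $g$ the Dyson equation*

$$K(\omega)=\omega+\tau+4g\int\frac{S_0(d\omega')}{\omega+\omega'+\nu},\qquad S_0(d\omega)=\frac{n\,d\omega}{K},\tag{3.1}$$

*has a positive solution. Its minimum $gr_0$ is attained at $\omega_0=k_0^2$, where $\omega_0/\sqrt g\to t$ and $r_0\to b/t^4$. Moreover $K(\omega)\to\omega$ for fixed $\omega>0$, and*

$$K-gr_0\ge\frac{(\omega-\omega_0)^2}{C(\omega+\omega_0)},\qquad g^{-1}K(\omega_0+g^{3/4}\xi)\to\frac b{t^4}+\frac{\xi^2}{2t}.\tag{3.2}$$

*Proof.* On a finite torus, minimize $(2V)^{-1}\sum_k[(\omega_k+\tau)S_k-\ln S_k]+g\Phi(S)$ over $S_k>0$. The minimizer solves the discrete Dyson equation, and its total mass is bounded in $L$. A subsequential limit gives a convex $K\ge0$ and a measure $S_0$ that equals $n\,d\omega/K$ wherever $K>0$.

Put $z=\omega/\sqrt g$ and $\tilde K=K/\sqrt g=z-3t+\Sigma(z)$, where $\Sigma$ is positive and decreasing. For $z\ge6t$ we have $\tilde K\ge z/2$, so these modes contribute only $O(g^{1/4})$ to $\Sigma$. Any part of $[0,6t]$ on which $\tilde K\ge\delta$ has mass $O(g^{1/4}/\delta)$.

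The inequality $\tilde K(t)\ge0$ bounds the mass of $[0,6t]$ from below. Hence $\tilde K$ is $o(1)$ somewhere on that interval, which bounds the mass from above.

Let $S_\infty$ be a limit point of $S_0$ restricted to $0\le z\le6t$. On $z>0$, $\tilde K$ converges with its derivatives to the strictly convex, nonnegative function $z-3t+4\int S_\infty(dz')/(z+z')$. An atom of $S_\infty$ at $0$ is impossible, because it would make $\tilde K$ large near $0$. Thus $S_\infty$ is a single atom at a zero of this function. Vanishing of the function and its derivative gives

$$S_\infty=t^2\delta_t,\qquad\tilde K\to\frac{(z-t)^2}{z+t}.$$

Convexity now gives the first bound in (3.2). The minimum is interior and $\int n\,d\omega/K<\infty$, so $r_0>0$. The Lorentzian peak has mass

$$(1+o(1))\frac{\sqrt t}{4\pi^2}\int\frac{d\xi}{r_0+\xi^2/2t}=(1+o(1))\sqrt{b/r_0}.$$

This mass tends to $t^2$, which fixes $r_0$. Finally, $K(\omega)\to\omega$ because $\Sigma$ is bounded for $z\ge t$. ∎

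Write $K_r=K+g(r-r_0)$. Dominated convergence gives, locally uniformly in $r>0$,

$$\int\frac{n\,d\omega}{K_r}\to c_0+\sqrt{b/r}.\tag{3.3}$$

For large fixed $M$, the shell $\mathcal S=\{k:K\le Mg\}$ contains a fraction $O(\sqrt M\,g)$ of the modes. The remaining modes contribute $c_0+O(M^{-1/2})+o(1)$ to $\int n\,d\omega/K$.

Let $\gamma$ be the centered Gaussian law with covariance $G=K(A)^{-1}$, and let $D(P)$ be the relative entropy per site of $P$ with respect to $\gamma$. Expanding $\Phi$ about $S_0$ and using (3.1), we obtain the identity

$$F(P)=f_G+D(P)+g\Phi(S_P-S_0)+\kappa g\langle m^4\rangle,\tag{3.4}$$

where $f_G=\frac12\int n\ln(K/2\pi)\,d\omega-g\Phi(S_0)$. The constant $f_G$ is the free energy at $\lambda_2=0$. Indeed, the other terms are nonnegative, and $\gamma$ is a trial state with a self-averaging spectrum.

We shall average over a scale between the domain size and the correlation length. Choose $s$ with $g^{-1/2}\ll s\ll g^{-1}$, and set

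$$\bar u=e^{-sA}u,\qquad J=e^{-2sA}.$$

Both operators have probability kernels. Let $\Pi(p)=\int G(k)G(k+p)\,d^3k/(2\pi)^3$ be the one-loop bubble.

**Lemma 3.** *As $g\to0$,*

$$\epsilon^2:=g\max_p(1-J(p))^2\Pi(p)+\Big[\int J(p)\Pi(p)\frac{d^3p}{(2\pi)^3}\Big]^{1/2}\to0.$$

*Proof.* By (3.2), $g\int G^2$ is bounded, and the modes outside $\mathcal S$ contribute $O(M^{-3/2})+o(1)$ to it. So $g\Pi$ is bounded.

Choose $p_*$ with $\sqrt g\ll p_*\ll s^{-1/2}$. For $|p|\le p_*$, the factor $1-J(p)$ tends to zero. For $|p|>p_*$, the Cauchy–Schwarz inequality reduces the problem to those $k$ with both $k$ and $k+p$ in $\mathcal S$. For such $k$,

$$\omega_{k+p}-\omega_k=2p\cdot(k+p/2)+o(k_0|p|),$$

while the left side is $O(g^{3/4})=o(k_0|p|)$. Hence $k$ lies in a slab of width $o(k_0)$.

The normalized measure on $\mathcal S/k_0$ tends to the uniform measure on the unit sphere, so the slab contains a vanishing fraction of $\mathcal S$. Letting $M\to\infty$ gives $g\Pi(p)\to0$ uniformly for $|p|>p_*$.

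By (3.2) and the same slab estimate, the bounded measure $G(k)\,d^3k$ gives mass $o(1)$ to every ball of radius $o(k_0)$. The function $J(p)$ has width $s^{-1/2}=o(k_0)$. Therefore $\iint G(k)G(k')J(k-k')\to0$. ∎

## IV. The complete Hamiltonian

### A. Absence of a latent heat

**Theorem 1.** *Let $\lambda_1,\lambda_2>0$ and $0\le\nu\le1$. A term $\lambda_3\sum_xm^3$ may be included. Then $f$ is continuously differentiable in $\tau$. For every integer $N\ge1$, the function $\rho=2\,\partial f/\partial\tau$ satisfies*

$$|\rho(\tau)-\rho(\tau')|\le\frac{9N}{\lambda_1}|\tau-\tau'|+2^{1-N}[\rho(\tau)+\rho(\tau')].\tag{4.1}$$

*In particular, $\Delta\rho=O(|\Delta\tau|\ln(1/|\Delta\tau|))$ locally in $\tau$.*

*Proof.* First let $\nu>0$. Let $P,P'$ be the Gibbs laws at $\tau,\tau'$, with mean spectra $S,S'$ of masses $\rho,\rho'$. Since the entropy is concave,

$$\inf F_\tau\le F_\tau\big(\tfrac12(P+P')\big)\le\tfrac12F_\tau(P)+\tfrac12F_\tau(P')-\tfrac14\lambda_1\Phi(S-S').$$

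Add the same inequality at $\tau'$ and use Lemma 1. This gives

$$\lambda_1\Phi(S-S')\le\tfrac12|\tau-\tau'|\,|\rho-\rho'|+o(1).$$

The function $1-[z/(z+13)]^N$ differs from $1$ by at most $2^{-N}$ on $[0,13]$. It is the Laplace transform of a function whose squared $L^2$ norm is, by Plancherel's theorem, at most

$$\frac1{2\pi}\int\min(4,169N^2/v^2)\,dv<17N.$$

Integrate it against $S-S'$ at $z=\omega+\nu/2$. By (2.2),

$$|\rho-\rho'|\le\sqrt{17N\,\Phi(S-S')}+2^{-N}(\rho+\rho').\tag{4.2}$$

Combining the two estimates and using $\sqrt{uv}\le(u+v)/2$ gives (4.1) in finite volume, up to $o(1)$.

The functions $f_L$ are concave in $\tau$, so their derivatives converge wherever $f$ is differentiable. Thus (4.1) holds on a dense set. It excludes jumps of the derivative, and hence holds everywhere. The bound is independent of $\nu$, so the same argument applies to the limit $\nu\to0$. ∎

### B. The coexistence interval

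For $c\ge0$ and $\sigma>0$ define

$$\mathcal E(c,\sigma)=\frac1\sigma+(c+\sigma)^2-\frac{c^2}2.$$

This is the scaled Hartree free energy [1,12] of a plane wave of mean square $c$ with fluctuations of variance $\sigma$. Let $\psi(y)$ be the minimum of $E\,\mathcal E(c,\sigma)$ over probability distributions with $E(c+\sigma)=y$.

To compute $\psi$, minimize $\mathcal E-\mu(c+\sigma)$. There are two candidates.

- The disordered point has $c=0$ and $2\sigma_d-\sigma_d^{-2}=\mu$. Its value is $2/\sigma_d-\sigma_d^2$.
- The ordered point exists for $\mu\ge3$. It has $c=\sigma_o^{-2}$ and $2\sigma_o+\sigma_o^{-2}=\mu$, with $\sigma_o\le1$ required by the Hessian. Its value is $-\sigma_o^2-\frac12\sigma_o^{-4}$.

The first is lower at $\mu=3$, and the second is lower for large $\mu$. Put $\zeta=\sigma_o/\sigma_d$. Equality of $\mu$ gives $\sigma_d^3=(1+\zeta^2)/[2\zeta^2(1-\zeta)]$. Equality of the values then reduces to $\zeta^4-2\zeta^3-2\zeta+1=0$, which has one root in $(0,1)$:

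$$\zeta=\tfrac12\Big(1+\sqrt3-\sqrt{2\sqrt3}\Big)=0.4354\ldots$$

At this single crossing the two values of $c+\sigma$ are

$$y_1=\Big[\frac{1+\zeta^2}{2\zeta^2(1-\zeta)}\Big]^{1/3}=1.771\ldots,\qquad y_2=\zeta y_1+\frac1{(\zeta y_1)^2}=2.452\ldots$$

Consequently

$$\psi(y)=\begin{cases}y^2+1/y,&y\le y_1,\\ y_1^2+1/y_1+(2y_1-y_1^{-2})(y-y_1),&y_1\le y\le y_2,\\ y^2+1/\sigma-\frac12\sigma^{-4},&y\ge y_2,\end{cases}\tag{4.3}$$

where in the last line $y=\sigma+\sigma^{-2}$ with $\sigma<1$. The function $\psi$ is $C^1$, and $\psi''$ jumps at $y_1$ and $y_2$.

The minimizing distribution is unique. It is a single point outside $(y_1,y_2)$. Inside that interval it gives weight

$$\phi=\frac{y-y_1}{y_2-y_1}$$

to the ordered point and weight $1-\phi$ to the disordered one.

**Theorem 2.** *In the limit (2.4), put*

$$y^3=48\pi^2\kappa t^4=\frac{16\pi^2}{27}\frac{\lambda_2\tau^4}{\lambda_1^3},\qquad\rho_*=\frac{t^2}y.$$

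*(a) The free energy is*

$$f=f_G+3\lambda_2\Big\{(t^2+c_0)^2-\rho_*^2\big[y^2+1/y-\psi(y)\big]\Big\}+o(\lambda_2).\tag{4.4}$$

*This also holds for $\nu=0$, with $f_G$ defined by the limit $\nu\to0$.*

*(b) In the Gibbs state with $\nu>0$, the local intensity $(\overline{m^2}-c_0)/\rho_*$ converges in distribution. For $y\notin(y_1,y_2)$ its limit is $y$. For $y_1<y<y_2$ its limit takes the two values $y_1$ and $y_2$, on volume fractions $1-\phi$ and $\phi$ of a typical configuration.*

The condition $y_1<y<y_2$ is (1.1). We prove the theorem by matching lower and upper bounds on $F$.

### C. The effect of fluctuations

The main task is the lower bound, which must hold for every law $P$, Gaussian or not. The trial state $\gamma$ in (3.4) shows that it suffices to consider laws with

$$D\le Cg,\qquad\Phi(S_P-S_0)\le C,\qquad\langle m^4\rangle\le C.\tag{4.5}$$

We introduce a large integer $M$ and take $g\to0$ before $M\to\infty$. By a diagonal argument, $M$ may then be taken to grow slowly with $1/g$. We write $o(1)$ for errors that vanish in this sense.

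**Step 1. The modes outside the shell.** Talagrand's inequality [13] states that a field $m$ can be coupled to a centered Gaussian field $W$ of covariance $K^{-1}$ so that $E\,(m-W)\cdot K(m-W)$ is at most twice their relative entropy.

Let $m_{\mathcal S}$ be the projection of $m$ on the shell. Apply the inequality to the remaining modes, conditionally on $m_{\mathcal S}$. By the chain rule for entropy, we obtain

$$m=X+W,\qquad\langle(X-m_{\mathcal S})K(X-m_{\mathcal S})\rangle\le2D.$$

Here $W$ is the off-shell part of a $\gamma$-distributed field and is independent of $m_{\mathcal S}$. Applying the inequality also on the shell, we find

$$\|X\|_4\le C,\qquad\|X-m_{\mathcal S}\|_2^2\le C/M,\qquad\langle XKX\rangle\le C\sqrt M\,g.\tag{4.6}$$

The polymeric vertex fixes the size of $X$. Let $\chi(\omega)=(2\omega_0+\nu)/(\omega+\omega_0+\nu)$. The Cauchy–Schwarz inequality for $\Phi$, applied to $S_P-S_0$ and $\delta_{\omega_0}$, gives $\int\chi\,d(S_P-S_0)=O(g^{1/4})$. Equation (3.1) at $\omega_0$ gives $\int\chi\,dS_0\to t^2$.

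By (3.2), $\langle W\chi(A)W\rangle=o(1)$. By (4.6), the spectrum of $X$ concentrates at $\omega/\omega_0=1$, where $\chi=1$. Hence

$$\langle X^2\rangle=t^2+o(1).\tag{4.7}$$

Next consider $\langle X^j(W^{4-j}-EW^{4-j})\rangle$ for $j=1,2,3$. Clipping $X$ at $\pm B$ causes an error that vanishes uniformly as $B\to\infty$, by Hölder's inequality. Replacing the clipped $X$ by the clipped $m_{\mathcal S}$ costs $O(B^2M^{-1/2})$. The resulting average is zero by independence. Therefore

$$\langle m^4\rangle=\langle X^4\rangle+6c_0t^2+3c_0^2+o(1).\tag{4.8}$$

**Step 2. The connected part of the vertex.** Define the symmetric four-linear form

$$T(u,v,w,z)=\langle uvwz\rangle-\langle uv\,J(wz)\rangle-\langle uw\,J(vz)\rangle-\langle vw\,J(uz)\rangle.$$

Its modulus is at most four times the product of the $L^4$ norms. On the diagonal it equals $\langle u^4\rangle-3\langle(\overline{u^2})^2\rangle$.

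**Lemma 4.** *Let $\eta$ have law $\gamma$ and be independent of $(u,v)$. For any random field $z$,*

$$|T(u,v,\eta,z)|\le C\epsilon\,\|u\|_4\|v\|_4\big(\langle zKz\rangle/g\big)^{1/2}.$$

*Proof.* We have $T=\langle zR\rangle$ with

$$R=[(1-J)(uv)]\,\eta-vJ(u\eta)-uJ(v\eta).$$

By the Cauchy–Schwarz inequality it suffices to bound $g\langle R\,GR\rangle$, term by term.

Averaging the first term over $\eta$ produces the kernel $G(x)^2$, whose Fourier transform is $\Pi$. Its contribution is therefore at most $\epsilon^2\|uv\|_2^2$.

For the other two terms, use the operator bound $gG\le1/r_0$ together with

$$E_\eta[J(u\eta)]^2\le J(u^2)\,\max_x\sum_{x'}J(x-x')|G(x')|\le\epsilon^2J(u^2).$$

The last inequality follows from Cauchy–Schwarz and $J(p)\Pi(p)\ge0$. Finally, $\langle v^2J(u^2)\rangle\le\|u\|_4^2\|v\|_4^2$. ∎

**Step 3. Separating the ordered component.** We identify the ordered part of $X$ by observing $X$ through strong noise. The method is adapted from information-theoretic decompositions of measures [14].

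Let $Y_i=X+M\eta_i$ for $i=1,\dots,3M$, with independent $\eta_i$ of law $\gamma$. The mutual information is bounded by the mean relative entropy of the observations, given $X$, with respect to pure noise. Thus

$$V^{-1}I(X;Y_1,\dots,Y_{3M})\le\frac{3M}{2M^2}\langle XKX\rangle=o(g).\tag{4.9}$$

Let $\mathcal F_j$ be generated by the first $3j$ observations, and put $a_j=E(X|\mathcal F_j)$. The elementary inequality $(v+d)^4\ge v^4+4v^3d+d^4/3$ gives

$$\sum_{j<M}\|a_{j+1}-a_j\|_4^4\le3\|X\|_4^4.$$

Choose $j$ with $\|a_{j+1}-a_j\|_4\le CM^{-1/4}$. Write $a=a_j$, $\mathcal F=\mathcal F_j$ and $z=X-a_{j+1}$. Conditional expectation is an orthogonal projection, so both $\langle aKa\rangle$ and $\langle zKz\rangle$ are at most $\langle XKX\rangle$.

The difference $T(X,X,X,X)-T(a,a,a,a)$ is a sum of four terms $T(\cdot,\cdot,\cdot,X-a)$, whose first three arguments are each $X$ or $a$. Replacing $X-a$ by $z$ costs $O(M^{-1/4})$.

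Now replace the arguments $X$, one at a time, by distinct observations among $Y_{3j+1},Y_{3j+2},Y_{3j+3}$. At each replacement the new noise is independent of the other two arguments. By Lemma 4 the cost is $O(M^{13/4}\epsilon)$.

The first three arguments are now $\mathcal F_{j+1}$-measurable, while $E(z|\mathcal F_{j+1})=0$. The resulting terms vanish, and so

$$T(X,X,X,X)=T(a,a,a,a)+o(1).$$

Define the fields

$$c=\overline{a^2},\qquad\sigma=\overline{{\rm Var}(X|\mathcal F)}.$$

Since $E(\overline{X^2}|\mathcal F)=c+\sigma$, the last relation becomes

$$\langle X^4\rangle=\langle a^4\rangle+\langle6c\sigma+3\sigma^2\rangle+3\|\overline{X^2}-c-\sigma\|_2^2+o(1).\tag{4.10}$$

The fields $c$ and $\sigma$ are bounded in $L^2$. Pass to a subsequence along which $(c,\sigma)$ converges in distribution to $(c_\infty,\sigma_\infty)$. By (4.7), $E(c_\infty+\sigma_\infty)=t^2$.

**Step 4. No pattern improves on lamellae.** A plane wave has fourth moment equal to $3/2$ times its squared second moment. We need this value as a lower bound for arbitrary patterns.

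**Lemma 5.** $\liminf\langle a^4\rangle\ge\frac32E\,c_\infty^2$.

*Proof.* Pass to a further subsequence along which $a$ converges in distribution. Clip $a$ at a level growing so slowly that the fourth moment of the clipped field $w$ converges to that of the limit distribution. Then $w^4$ is uniformly integrable, $|w|\le|a|$, and $\|w-a\|_2\to0$.

Fix $\delta>0$. Let $q$ be obtained from $w$ by a smooth Fourier cutoff at scale $k_0$, equal to $1$ for $|k|\le(1+\delta/2)k_0$ and to $0$ for $|k|\ge(1+\delta)k_0$.

The fields $q$, $Aq/\omega_0$ and $\nabla_iq/k_0$ are convolutions of $w$ with kernels bounded in $\ell^1$. Their fourth powers are therefore uniformly integrable. Since $\langle aKa\rangle=o(\sqrt g)$, both $q-w$ and $(A/\omega_0-1)q$ tend to zero in $L^2$, and hence in $L^4$.

Summation by parts gives

$$\langle q^3Aq\rangle=\tfrac34\langle q^2A(q^2)\rangle+\tfrac14\sum_i\langle(\nabla_iq)^4\rangle.$$

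The left side is $\omega_0[\langle q^4\rangle+o(1)]$, and the last term is $O(\omega_0^2)$. On the spectrum of $q^2$,

$$\omega_p\le4(1+\delta)^2\omega_0\,(1-J(p))+1/s,\qquad1/s=o(\omega_0).$$

It follows that

$$\langle q^4\rangle\le3(1+\delta)^2\big[\langle q^4\rangle-\langle(\overline{q^2})^2\rangle\big]+o(1).$$

Finally, $\langle a^4\rangle\ge\langle q^4\rangle-o(1)$, and $\overline{q^2}-c\to0$ in $L^1$. Apply Fatou's lemma and let $\delta\to0$. ∎

**Step 5. The entropy.** Put $\tilde m=m_{\mathcal S}+W'$, where $W'$ is a fresh independent copy of $W$. Its relative entropy per site with respect to $\gamma$ is at most $D$. Since $m_{\mathcal S}$ is a projection of $X$, (4.9) shows that conditioning on $\mathcal F$ raises this quantity by only $o(g)$ on average.

Let $\tilde a$ and $\tilde\sigma$ be the conditional mean and variance of $\tilde m$. By (4.6), $\langle\tilde a^2\rangle=\langle c\rangle+o(1)$, and $\tilde\sigma-{\rm Var}(X|\mathcal F)-c_0\to0$ in $L^1$.

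Let $r(x)\in[1/B,B]$ be $\mathcal F$-measurable, and put $v=\bar r-r_0$. Apply the Gibbs variational inequality to the centered conditional law, with the potential $\frac12gv(x)m(x)^2$. This gives

$$D+o(g)\ge\tfrac12gr_0\langle\tilde a^2\rangle-\tfrac12g\langle v\tilde\sigma\rangle+\frac1{2V}E\,{\rm Tr}[\ln(K+gv)-\ln K].$$

The Golden–Thompson inequality [15] states that ${\rm Tr}\,e^{U+U'}\le{\rm Tr}\,e^Ue^{U'}$ for Hermitian matrices. Together with $\ln z=\int_0^\infty(e^{-\theta}-e^{-\theta z})\,d\theta/\theta$, it yields

$$V^{-1}E\,{\rm Tr}\ln(K+gv)\ge\Big\langle\int n\ln K_{\bar r}\,d\omega\Big\rangle.$$

Integrate (3.3) in $r$, and use $\langle\sqrt{\bar r}\rangle\ge\langle\sqrt r\rangle$. The terms containing $c_0$ cancel, leaving

$$D/g\ge\tfrac12r_0\langle c+\sigma\rangle-\sqrt{br_0}+\big\langle\sqrt{br}-\tfrac12r\sigma\big\rangle-o(1).$$

Maximize over $r$ at each site, pass to the limit, and then let $B\to\infty$. By monotone convergence,

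$$\liminf D/g\ge E\frac b{2\sigma_\infty}-\frac b{2t^2}.\tag{4.11}$$

Now combine (3.4), (4.8), (4.10), (4.11) and Lemma 5. Since $b/2\rho_*=3\kappa\rho_*^2$, we obtain

$$\begin{aligned}\liminf\frac{F-f_G}{3\lambda_2}\ge{}&\rho_*^2\Big[E\,\mathcal E\Big(\frac{c_\infty}{\rho_*},\frac{\sigma_\infty}{\rho_*}\Big)-\frac1y\Big]+2c_0t^2+c_0^2\\&+\liminf\|\overline{X^2}-c-\sigma\|_2^2.\end{aligned}\tag{4.12}$$

The expectation of $\mathcal E$ is at least $\psi(y)$. This proves the lower bound in (4.4).

### D. The two-phase state

Let the distribution minimizing $\psi(y)$ give weights $\alpha_i$ to the points $(c_i,\sigma_i)/\rho_*$. Let $P_i$ be the Gaussian law with covariance $K_{r_i}^{-1}$, where $r_i=b/\sigma_i^2$, and with mean $\sqrt{2c_i}\cos(k\cdot x)$. The wave vector is chosen so that $\omega_k\to\omega_0$ as $L\to\infty$. By (3.3),

$$D(P_i)/g\to\tfrac12\frac b{t^4}(c_i+\sigma_i)+\frac b{2\sigma_i}-\frac b{t^2},$$

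$$\langle m^4\rangle_{P_i}\to3(c_i+\sigma_i+c_0)^2-\tfrac32c_i^2.$$

Take $P=\sum_i\alpha_iP_i$. Since $D$ is convex, (3.4) gives the upper bound in (4.4), provided that $\Phi(S_P-S_0)\to0$.

For $y\le y_1$ we may simply take $P=\gamma$. Otherwise, change the positive $c_i$ by $o(1)$ so that $S_P-S_0$ has total mass zero. Let $e_\omega(\theta)=e^{-\theta(\omega+\nu/2)}$, regarded as an element of $L^2(0,\infty)$. Then

$$\Phi(S_P-S_0)^{1/2}=\Big\|\sum_i\alpha_i\int(e_\omega-e_{\omega_0})\Big(\frac1{K_{r_i}}-\frac1K\Big)n\,d\omega\Big\|.$$

For $|\omega-\omega_0|>\omega_0/2$, the last bracket is $O(g/(\omega+\omega_0)^2)$ and $\|e_\omega\|\le\omega^{-1/2}$. This region contributes $O(\sqrt g)$.

In the remaining region put $\omega=\omega_0+g^{3/4}\xi$. Taylor's formula gives $e_\omega-e_{\omega_0}=\xi e'+O(g^{1/4}\xi^2)$, with $\|e'\|\le C$. By (3.2), the signed measure has a density in $\xi$ that is bounded by $C(1+\xi^2)^{-2}$ and converges to an even function. Both contributions therefore vanish.

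This proves (a) for $\nu>0$. The estimate holds along every sequence with $\nu=o(\sqrt g)$, so it passes to $\nu=0$.

For (b), Lemma 1 and part (a) force equality in (4.12) for the Gibbs law. Thus $(c_\infty,\sigma_\infty)/\rho_*$ has the unique minimizing distribution, and $\overline{X^2}-c-\sigma\to0$ in $L^2$. Write

$$\overline{m^2}=\overline{X^2}+2\overline{XW}+\overline{W^2}.$$

The last term has mean $c_0+o(1)$ and variance at most $2\epsilon^4$. In the middle term we may replace $X$ by $m_{\mathcal S}$, by (4.6). It then tends to zero by the estimate for $J(u\eta)$ in Lemma 4, with $s/2$ in place of $s$. This gives the stated distribution.

Finally, Lemma 1 shows that $E\Phi(S_m-S_P)=E\Phi(S_m)-\Phi(S_P)\to0$ as $L\to\infty$ in the Gibbs state. By (4.2), $V^{-1}\sum_xm^2$ is then self-averaging. The weights $1-\phi$ and $\phi$ are therefore volume fractions in a typical configuration. ∎

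## V. Discussion

The temperature scale $l^{-5/4}$ of Ref. [6] is confirmed, but the first order transition is not. The polymeric vertex is a convex function of the spectrum of the whole sample. It opposes any jump of that spectrum and, for long blocks, fixes the mean intensity through (4.7). The melt can then order only by converting part of its volume at a time.

The earlier conclusion is recovered if only homogeneous states are compared. At fixed $c+\sigma=y$, the disordered and lamellar branches of $\mathcal E$ cross at $y=2$, where both equal $9/2$. The two-phase state is lower there, since $\psi(2)=4.439\ldots$ The amplitude of order $l^{-1/4}$ found in Ref. [6] is that of the ordered fraction, whose volume grows continuously from zero.

Theorem 1 also allows a cubic term. In this Hamiltonian, changes between the structures favored at unequal composition therefore have no latent heat either.

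Our results have three limits.

- The jumps of $\psi''$ are properties of the long-block limit. We have not proved that they remain sharp singularities at finite $l$.
- We identify the ordered phase through its intensity and the lamellar state that attains its free energy. We do not prove long-range order.
- The theorems concern the quartic Hamiltonian (2.1). Semenov [16] has argued that terms beyond it break coexisting phases into large secondary domains in a real melt.

## Appendix: Removal of the infrared cutoff

Let $f^0=\lim_{\nu\to0}f$. The limit exists by monotonicity, and it is finite because white noise has finite $\Phi$ at $\nu=0$. Let $f_L^0$ be the free energy with $\nu=0$ and no zero mode. We show that $f_L^0\to f^0$.

Adding a zero mode, uniform on $[0,1]$, to the Gibbs field of that model gives a trial state for each $\nu>0$. Hence $\liminf f_L^0\ge f^0$.

For the converse, let $\nu\to0$ so slowly with $L$ that $f_L\to f^0$, and let $m$ be the Gibbs field. Comparing the partition functions at $\lambda_2$ and $\lambda_2/2$ bounds all moments of $V^{-1}\sum_xm^4$.

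As in Lemma 5, pass to a subsequence and choose a slowly growing clipping level $B$. Let $w=m$ for $|m|\le B$, continued with slope $1/B$ beyond that level. Then $w^4$ is uniformly integrable, $|w|\le|m|$, and $\|w-m\|_2\to0$. The entropy loss per site is $O(B^{-4}\ln B)$.

Use $w'=A(A+\delta)^{-1}w$, which has no zero mode, as a trial field. The filter affects the three parts of the free energy as follows.

- It lowers the entropy per site by at most $\int n\ln(1+\delta/\omega)\,d\omega+o(1)$.
- The filtered $\nu=0$ vertex is bounded, and is at most $(\omega+\omega'+\nu)^{-1}+\nu/\delta^2$. Its mean energy therefore exceeds the original one by at most $o(1)$.
- The difference $w-w'=\delta(A+\delta)^{-1}w$ is a probability average of $w$. Boundedness of $\Phi(S_P)$ gives $\|w-w'\|_2^2\le C\sqrt\delta+o(1)$. By uniform integrability the difference is also small in $L^4$, which controls the local energy.

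Letting $\delta\to0$ gives $\limsup f_L^0\le f^0$.
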